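\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\hA}{\widehat{\mathscr{A}}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\az}{\mathfrak{a}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tw}{\mathcal{T}\!w}
\newcommand{\opn}[1]{\operatorname{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
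\DeclareMathOperator{\Gr}{Gr}

\title[Derived TQFTs over character stacks]{Derived TQFTs over character stacks from nonsemisimple modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a finite modular tensor category with an action of an affine algebraic group $G$. We construct a derived, non-compact, $3$-dimensional TQFT for manifolds with $G$-local systems. The theory is defined on the $\infty$-category of unmarked bordisms, in families over any commutative base ring. Its value on a surface is a complex on the character stack, twisted by a gerbe. A coupling of this kind was predicted by Creutzig, Dimofte, Garner, and Geer, and was left open in the work of Czenky and Negron and of Negron.

For the small quantum group of a simple Lie algebra $\g$ at a suitable odd order $\ell$, we prove that the state complex in genus $g\geq 2$ is a single coherent sheaf. It is maximal Cohen--Macaulay of rank $\ell^{(g-1)\dim\g}$. The infinite-dimensional state spaces of the derived theory are dual to its derived fibers at the trivial local system.
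\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

De Renzi et al.\ \cite{dggpr} attach a vector space valued TQFT to any finite modular tensor category $\A$. Czenky and Negron \cite{cn} extend it to surfaces marked by cochain complexes. Their aim is a derived field theory whose existence is suggested by topological twisting in physics. Negron \cite{negron} has since constructed such a theory for marked bordisms, and for unmarked bordisms after a homotopy truncation. Its state space in genus $g$ is
\begin{equation}\label{eq:negron}
\RHom_{\A}(C^{\ot g},\one),
\end{equation}
where $C$ is the canonical coend. Mapping class group actions on these spaces appeared earlier in \cite{lmss,sw}.

For quantum groups the physical prediction is stronger. According to Creutzig, Dimofte, Garner, and Geer \cite{cdgg}, the theory should couple to local systems for the dual group. A surface should determine a sheaf on the moduli of local systems. The general fiber should be finite-dimensional, as in \cite{bcgp}, and \eqref{eq:negron} should arise at the trivial local system. This coupling is anticipated in \cite{cn} and remains conjectural in \cite{negron}.

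The closest results in this direction are underived. Kinnear \cite{kinnear} shows that the $4$-dimensional anomaly theory varies invertibly over the character stack, and Ganev, Jordan, and Safronov \cite{gjs} show that quantum character varieties at roots of unity are generically Azumaya. In this paper we construct the derived $3$-dimensional theory with local systems, and we describe its state sheaves.

\subsection{Results}

Fix a modular tensor category $\A$ over an algebraically closed field $k$, with an action of an affine algebraic group $G$ (Section \ref{sect:actions}). For a commutative $k$-algebra $R$, let $\Bord^{\opn{nc}}_G(R)$ be the $\infty$-category of closed oriented surfaces and $3$-dimensional bordisms with $G(R)$-local systems. We require each component of a bordism to have nonempty incoming boundary.

The theory has an anomaly, which we build into the target. Let $\Tw(R)$ be the symmetric monoidal $\infty$-category of pairs $(\mathcal{D},x)$, where $\mathcal{D}$ is an invertible $R$-linear stable $\infty$-category and $x$ is an object of $\mathcal{D}$. One should think of $x$ as a complex of $R$-modules twisted by a gerbe.

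\begin{theoremA}[\ref{thm:main}, \ref{prop:states}]
There are symmetric monoidal functors of $\infty$-categories
\[
Z_R:\Bord^{\opn{nc}}_G(R)\to \Tw(R),
\]
natural in $R$. For $R=k$, the value on a genus $g$ surface with the trivial local system is a complex whose linear dual is \eqref{eq:negron}.
\end{theoremA}

So each surface $\Sigma$ gives a twisted complex $Z(\Sigma)$ on the character stack $\Loc_G(\Sigma)$. Each bordism $M:\Sigma\to\Sigma'$ identifies the two twists over $\Loc_G(M)$, and gives a map from the pullback of $Z(\Sigma)$ to the pullback of $Z(\Sigma')$. These maps are coherently compatible with gluing and with families of diffeomorphisms.

The cohomology of the unit controls how far the state spaces are from being underived.

\begin{theoremA}[\ref{thm:vanish}]
Suppose that $\A$ has finitely generated cohomology, and let $\rho$ be a $G(k)$-local system on a connected surface $\Sigma$. If the holonomy of $\rho$ fixes only the origin in $\Spec\Ext^{\opn{ev}}_{\A}(\one,\one)$, then $Z(\Sigma)$ is a twisted vector bundle in degree $0$ near $\rho$.
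\end{theoremA}

Theorem \ref{thm:vanish} also gives a Verlinde formula for the rank. For quantum groups we obtain a global statement.

\begin{theoremA}[\ref{thm:coherent}]
Let $\A=\opn{rep}u_q(\g)$ and let $G$ be the simply connected group with Lie algebra $\g$, under the hypotheses of Section \ref{sect:uq}. Let $\Sigma$ be connected of genus $g\geq 2$. Then $Z(\Sigma)$ is concentrated in degree $0$, where it is a maximal Cohen--Macaulay twisted coherent sheaf on $\Loc_G(\Sigma)$. It is locally free of rank $\ell^{(g-1)\dim\g}$ at every local system with no nonzero nilpotent infinitesimal automorphism.
\end{theoremA}

Thus, for $g\geq2$, the groups $\Ext^j_{\A}(C^{\ot g},\one)$ are dual to the Tor groups of one coherent sheaf at a singular point of the character stack.

\subsection{Methods and limits}

We regard the $3$-dimensional theory as the empty skein in an invertible skein theory. This idea is due to Walker \cite{walker}, and was carried out in the nonsemisimple underived setting by Ha\"ioun \cite{haioun}. We twist the skein theory by a local system, as Keller and M\"uller \cite{km} do for surfaces and finite groups. In this way we avoid the crossed extension of $\A$ proposed in \cite{cn}.

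We then replace the empty skein by ribbons labeled with a projective resolution of the unit. Such labels come from \cite{cn,negron}. To remove the ribbons coherently we show that they can be chosen in a contractible way, using a flag complex lemma of Galatius and Randal-Williams \cite{grw}. The proof of Theorem \ref{thm:coherent} uses a variant of Eisenbud's operators \cite{eisenbud}, which were applied to quantum groups in \cite{np}.

Our base rings are ordinary rings, so we work on the classical character stack. This agrees with the derived character stack for the surfaces in Theorem \ref{thm:coherent}, but not for spheres, tori, or general $3$-manifolds. We do not compute the anomaly, and we compare with \cite{negron} only on state spaces.

\subsection{Structure}

Section \ref{sect:cats} contains the categorical background. In Sections \ref{sect:skein} and \ref{sect:invert} we introduce twisted skein modules and prove that they are invertible. We construct the field theory in Section \ref{sect:tqft} and study its state spaces in Section \ref{sect:states}. Section \ref{sect:coherent} treats quantum groups. The excision lemma is proved in Appendix \ref{sect:appendix}.

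\section{Categories and group actions}
\label{sect:cats}

\subsection{Modular tensor categories}

A modular tensor category is a finite ribbon tensor category with trivial M\"uger center. We use the following standard facts.
\begin{itemize}
\item Projective and injective objects agree, and they form a tensor ideal \cite{egno}.
\item The projective cover of a simple $L$ is also its injective hull. For projective $Y$ the modified trace gives a natural isomorphism $\Hom(\one,Y)^\vee\cong\Hom(Y,\one)$ \cite{gr}.
\item The tensor product gives a monoidal equivalence $\A\boxtimes\A^{\opn{rev}}\to\mathcal{Z}(\A)$ from the Deligne product to the Drinfeld center \cite{shimizu}. The half-braiding on the image of $X\boxtimes Y$ passes over one factor and under the other.
\end{itemize}
We fix a projective generator $P$ and a projective resolution $\varepsilon:K\to\one$ in $\A$.

\subsection{Base change}

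Let $\hA$ be the ind-completion of $\A$. It is the category of all modules over the self-injective algebra $\End(P)$. For a commutative $k$-algebra $R$, let $\hA_R$ be the braided category of $R$-modules in $\hA$. Its dualizable objects form an $R$-linear ribbon category $\A_R$. We write $X$ for $R\ot_kX$ when $X$ is in $\A$.

By a \emph{projective} in $\A_R$ we mean a summand of some $P^{\oplus n}$. These are exactly the compact projective objects of $\hA_R$, and they form a tensor ideal in $\A_R$. We call $Y$ in $\hA_R$ \emph{finite flat} if $\Hom(X,Y)$ is a finitely generated projective $R$-module for every projective $X$. Both notions are preserved by $R$-linear autoequivalences.

\subsection{Group actions}
\label{sect:actions}

\begin{definition}
An action of an affine algebraic group $G$ on $\A$ consists of actions of the groups $G(R)$ on $\hA_R$, coherently compatible with base change, by $R$-linear braided autoequivalences which preserve the twist.
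\end{definition}

For example, $G$ might act on a factorizable ribbon Hopf algebra by automorphisms. De-equivariantization gives another source. Suppose that $\opn{rep}G$ lies in the M\"uger center of a ribbon category $\mathscr{C}$ with trivial twist, and that $\hA$ is the category of $\mathscr{O}(G)$-modules in $\widehat{\mathscr{C}}$. Then $G(R)$ acts on $\hA_R$ through the translation automorphisms of $\mathscr{O}(G)\ot R$.

For $h$ in $G(R)$ define the \emph{twisted coend}
\[
C_h=\int^{X\ \opn{projective}}X^\ast\ot hX\ \in\ \hA_R.
\]
It can be computed using $X=P$ alone, so it commutes with base change. At $h=1$ it is the canonical coend $C$. Each $C_h$ is finite flat. Indeed, it is obtained from the finite flat object $\int^XX^\ast\boxtimes X$ by applying the autoequivalence $id\boxtimes h$ and then the exact functor $\ot$.

\subsection{Example: Small quantum groups}
\label{sect:uq}

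Let $k=\mathbb{C}$ and let $\g$ be a simple Lie algebra. Let $q$ be a root of unity of odd order $\ell$. We assume that $\ell$ exceeds the Coxeter number, is prime to the determinant of the Cartan matrix, and is prime to $3$ in type $G_2$.

The category $\A=\opn{rep}u_q(\g)$ is modular \cite{lyubashenko}. It is the de-equivariantization, along quantum Frobenius, of the representations of Lusztig's quantum group with weights in the root lattice \cite{ag}. So the simply connected group $G$ acts on $\A$ through its adjoint quotient. There is a $G$-equivariant isomorphism
\begin{equation}\label{eq:gk}
\Ext^\ast_{\A}(\one,\one)\cong\mathbb{C}[\mathcal{N}],
\end{equation}
where $\mathcal{N}\subseteq\g$ is the nilpotent cone and $\g^\ast$ sits in degree $2$ \cite{gk}. Every $\Ext^\ast_{\A}(X,Y)$ is finitely generated over this ring \cite{mpsw}.

\section{Skein modules with local systems}
\label{sect:skein}

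We twist the admissible skein modules of \cite{cgp,bh} by a local system. All manifolds are compact, smooth, and oriented.

\subsection{Twisted ribbon graphs}

A $G(R)$-torsor $\tau$ determines a ribbon category $\A_\tau$, the twisted form of $\A_R$. We take for $\A_\tau$ the category of coherently equivariant maps $\tau\to\A_R$, so that it is strictly functorial in $\tau$. Each $t\in\tau$ gives a ribbon equivalence $t:\A_R\to\A_\tau$.

A \emph{local system} $\rho$ on a manifold $M$ is a locally constant sheaf of $G(R)$-torsors. It gives a locally constant sheaf of ribbon categories $\A_\rho$. A \emph{marking} on a surface is a finite set of framed interior points, labeled by objects in the stalks of $\A_\rho$. In a ribbon graph in a $3$-manifold we label each edge by a flat section of objects, and each coupon by a morphism. A marking or graph is \emph{admissible} if it has a projective label in each component of the ambient manifold.

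Over a ball $\A_\rho$ is constant, so we have Reshetikhin--Turaev evaluation. Consider a linear combination of graphs which agree outside of a ball and whose evaluation in the ball is zero. It is an \emph{admissible skein relation} if each component of $M$ contains a piece of a projective edge outside of the ball.

\begin{definition}
For a marking $X$ on $\partial M$, the skein module $\Sk(M,\rho;X)$ is the $R$-module spanned by isotopy classes of admissible graphs with boundary $X$, modulo admissible skein relations. The skein category $\sS(\Sigma,\rho)$ has the admissible markings on $\Sigma$ as its objects, and the skein modules of $\Sigma\times[0,1]$ as its morphism spaces.
\end{definition}

We usually omit $\rho$ from the notation. Evaluation identifies the skein category of a disk with the category of projectives. It identifies the skein module of a ball, marked by a projective $X$, with $\Hom(\one,X)$. Disjoint unions give tensor products over $R$.

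\subsection{Excision}

For trivial $\rho$ the following is in \cite{bh}. The local system does not affect the argument, which we record in Appendix \ref{sect:appendix}.

\begin{lemma}\label{lem:excision}
Let $F\subseteq M$ be a properly embedded oriented surface which avoids the marking $X$, and let $M'$ be obtained by cutting along $F$. Gluing gives an isomorphism
\[
\int^{Y\in\sS(F)}\Sk(M';X,Y,\bar Y)\overset{\sim}\to\Sk(M;X).
\]
\end{lemma}

A bordism $M:\Sigma\to\Sigma'$ defines a bimodule $B_M(X,Y)=\Sk(M;X,Y)$, contravariant in $X\in\sS(\Sigma)$ and covariant in $Y\in\sS(\Sigma')$. Let $\Mod\sS$ be the category of contravariant linear functors from $\sS$ to $R$-modules, and let $h_X$ be the module represented by $X$. Tensoring with $B_M$ gives a functor
\[
\Phi_M:\Mod\sS(\Sigma')\to\Mod\sS(\Sigma),\qquad \Phi_M(h_Y)=B_M(-,Y).
\]
A skein in $B_M(X,Y)$ is the same thing as a map $h_X\to\Phi_M(h_Y)$. By Lemma \ref{lem:excision}, gluing gives associative isomorphisms $\Phi_M\Phi_{M'}\cong\Phi_{M'\circ M}$.

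\subsection{Handlebodies}

\begin{lemma}\label{lem:handlebody}
Let $N$ be a handlebody with holonomies $h_1,\dots,h_n$ around its handles, marked by one projective $X$. Then
\[
\Sk(N;X)\cong\Hom(\one,C_{h_1}\ot\cdots\ot C_{h_n}\ot X).
\]
This module commutes with base change in $R$.
\end{lemma}

\begin{proof}
Cut along $n$ meridian disks. Lemma \ref{lem:excision} gives the coend of $\Hom(\one,\ot_i(Y_i^\ast\ot h_iY_i)\ot X)$ over projectives $Y_i$. The functor $\Hom(\one,-\ot X)=\Hom(X^\ast,-)$ commutes with colimits and with base change.
\end{proof}

On a surface $\Sigma$, choose one framed point in each component, trivialize $\rho$ there, and label it by $P$. Let $\az(\Sigma)$ be the endomorphism algebra of this marking. Any admissible marking is isomorphic to one with a single projective label on each component, since we can merge points. Hence $\sS(\Sigma)$ is Morita equivalent to $\az(\Sigma)$.

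\begin{lemma}\label{lem:surj}
Let $M$ be connected, with a nonempty marking $X$ whose labels are all $P$. Then $\Sk(M;X)$ is finitely generated. For any $R\to R'$, the map $R'\ot_R\Sk_R(M;X)\to\Sk_{R'}(M;X)$ is surjective.
\end{lemma}

\begin{proof}
Let $N\subseteq M$ be a neighborhood of a $1$-skeleton which contains the marked points. Every graph can be isotoped into $N$, so $\Sk(N;X)\to\Sk(M;X)$ is surjective over every ring. Merge the points on $\partial N$ and apply Lemma \ref{lem:handlebody}.
\end{proof}

\section{Invertibility of the twisted skein theory}
\label{sect:invert}

\subsection{Main conclusion}

\begin{proposition}\label{prop:invert}
Let $M:\Sigma\to\Sigma'$ be any bordism between closed surfaces, with a $G(R)$-local system.
\begin{enumerate}
\item The bimodule $B_M$ is invertible.
\item The algebra $\az(\Sigma)$ is an Azumaya $R$-algebra.
\item Both $\az(\Sigma)$ and $B_M$ commute with base change in $R$.
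\end{enumerate}
\end{proposition}

We deduce this from the following untwisted statement. It is a consequence of the invertibility of the skein $(3+1)$-TQFT of a modular category.

\begin{theorem}[\cite{cghp}]\label{thm:cghp}
For $R=k$ and trivial $\rho$, the admissible skein module of every closed $3$-manifold is one-dimensional.
\end{theorem}

\subsection{Surgery}

\begin{lemma}\label{lem:trivial}
Let $\Sigma$ be closed and connected, with trivial $\rho$. Then $\az(\Sigma)$ is a matrix algebra over $R$. For any handlebody $N$ bounding $\Sigma$, with trivial $\rho$, the module $\Sk(N;P)$ is its standard module.
\end{lemma}

\begin{proof}
Take $R=k$ first. The algebra $\az=\az(\Sigma)$ is finite-dimensional by Lemma \ref{lem:surj}. By excision and Theorem \ref{thm:cghp},
\[
\az/[\az,\az]\cong\Sk(\Sigma\times S^1)\cong k.
\]
This quotient is Morita invariant, so the basic algebra $\mathfrak{b}$ of $\az$ is local. Then $\mathfrak{b}/\opn{rad}^2$ is commutative, hence equal to $k$. So $\mathfrak{b}=k$ and $\az$ is a matrix algebra.

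Suppose that $\Sk(N;P)$ and $\Sk(\bar N;P)$ have lengths $m$ and $m'$. The skein module of the double of $N$ has dimension $mm'$, so $m=1$.

For general $R$, the map $R\ot\az_k\to\az_R$ is surjective by Lemma \ref{lem:surj}. It is injective because $R\ot\az_k$ acts faithfully on $R\ot\Sk_k(N;P)=\Sk_R(N;P)$.
\end{proof}

\begin{lemma}\label{lem:surgery}
Let $N$ be a submanifold of the interior of $M$ on which $\rho$ is trivialized. Form $M'$ by replacing $N$ with a manifold $N'$ which has the same boundary and carries the trivial local system. Suppose that $N$ and $N'$ are solid tori, or that $N=S^2\times[0,1]$ and $N'$ is a pair of balls. Then $B_M\cong B_{M'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trivial}, $N$ and $N'$ define isomorphic modules over $\sS(\partial N)$. Apply excision along $\partial N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:invert}}

\begin{proof}
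(1) By excision it suffices to treat mapping cylinders and single handle attachments. Mapping cylinders are clear. Handles of index $0$ and $3$ are covered by Lemma \ref{lem:trivial}, since a local system on a ball is trivial.

Let $W:\Sigma\to\Sigma'$ be a $1$-handle attachment with a local system, and let $\bar W:\Sigma'\to\Sigma$ be its reflection. Every $2$-handle attachment has the form $\bar W$. We show that $B_W$ and $B_{\bar W}$ are mutually inverse.

The double of the cocore disk is a sphere in $W\cup_{\Sigma'}\bar W$. Cutting along it and attaching two balls gives $\Sigma\times[0,1]$, with its product local system.

Next, extend the core of the handle vertically to an arc with both ends on $\Sigma$. Its double is a circle $c$ in $\bar W\cup_\Sigma W$. The local system on this double is pulled back from $W$, where $c$ folds onto an arc. So the holonomy around $c$ is trivial. The complement in $W$ of a neighborhood of the arc is a collar of $\Sigma'$. Hence the exterior of $c$ is the exterior of $b\times\{1/2\}$ in $\Sigma'\times[0,1]$, where $b$ is the belt circle, and the local system there is pulled back from $\Sigma'$. The holonomy around $b$ is trivial as well, since $b$ bounds the cocore. The two fillings are solid tori, and a trivialization over the boundary torus extends to both.

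By Lemma \ref{lem:surgery}, both composites of $B_W$ and $B_{\bar W}$ are identity bimodules.

(2) Apply (1) to the bent cylinder $\Sigma\amalg\bar\Sigma\to\emptyset$. We find that $\az(\Sigma)\ot_R\az(\bar\Sigma)$ is the endomorphism algebra of a faithful finitely generated projective $R$-module. A tensor factor of an Azumaya algebra is Azumaya.

(3) The base change maps are surjective by Lemma \ref{lem:surj}, applied to cylinders and to handle attachments. A surjective homomorphism of Azumaya $R'$-algebras is an isomorphism, and so is a surjection of invertible bimodules.
\end{proof}

\section{The derived field theory}
\label{sect:tqft}

The empty marking is not an object of $\sS(\Sigma)$. We replace it by points labeled with the resolution $K$, and we replace the empty skein in a bordism by arcs labeled with $K$. The main point is that the choices involved form a contractible category.

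\subsection{The target}

Let $\mathcal{B}r(R)$ be the $\infty$-groupoid of $\ot$-invertible presentable stable $R$-linear $\infty$-categories \cite{toen}. The Grothendieck construction on the forgetful functor from $\mathcal{B}r(R)$ to $\infty$-categories is a symmetric monoidal $\infty$-category $\Tw(R)$. Its objects are pairs $(\mathcal{D},x)$ with $x$ in $\mathcal{D}$. A morphism $(\mathcal{D},x)\to(\mathcal{D}',x')$ is an equivalence $\Phi:\mathcal{D}'\to\mathcal{D}$ together with a map $x\to\Phi x'$. The fiber of $\Tw(R)\to\mathcal{B}r(R)$ over the unit is the derived $\infty$-category of $R$.

We also use a symmetric monoidal $(2,1)$-category $\opn{Tw}(R)$. An object is a pair $(\sS,x)$, where $\sS$ is a linear category Morita equivalent to an Azumaya algebra, and $x$ is a bounded above complex of finitely generated projectives in $\Mod\sS$. A $1$-morphism is a linear equivalence $\Phi:\Mod\sS'\to\Mod\sS$ with a chain map $f:x\to\Phi x'$. A $2$-morphism is a natural isomorphism which is compatible with the chain maps.

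Passing to derived $\infty$-categories gives a functor
\begin{equation}\label{eq:derive}
\opn{Tw}(R)\to\Tw(R).
\end{equation}
It is symmetric monoidal and natural in $R$, because all algebras and modules involved are $R$-projective. It sends $(\Phi,f)$ to an equivalence whenever $f$ is a quasi-isomorphism.

\subsection{The bordism category}

A bordism is \emph{non-compact} if each of its components has nonempty incoming boundary. A \emph{$0$-chain} is a closed surface with a $G(R)$-local system. For $n>0$, an \emph{$n$-chain} is a $3$-manifold with a $G(R)$-local system and a decomposition
\[
M=M_1\cup\dots\cup M_n,\qquad M_i:\Sigma_{i-1}\to\Sigma_i,
\]
into non-compact bordisms. An isomorphism of chains is a diffeomorphism which respects the decomposition, together with an isomorphism of local systems. Let $\mathbf{B}_n$ be the classifying space of the resulting topological groupoid.

Forgetting the surfaces $\Sigma_i$, and discarding an end piece when $i$ is $0$ or $n$, makes $\mathbf{B}_\bullet$ a semisimplicial space. It underlies the usual Segal space of bordisms \cite{cs}. To encode disjoint union, let $\mathbf{B}_n^{\langle m\rangle}$ be the space of chains with a locally constant map to $\{1,\dots,m\}$. A map of finite pointed sets relabels the components and discards those sent to the base point. We write $\Bord^{\opn{nc}}_G(R)$ for the associated symmetric monoidal $\infty$-category.

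We will not need degeneracies. Functors between Segal spaces are the same as maps of the underlying semisimplicial spaces which send identity arrows to arrows equivalent to identities \cite{haugseng}; see also \cite{harpaz}.

\begin{theorem}\label{thm:main}
There are symmetric monoidal functors $Z_R:\Bord_G^{\opn{nc}}(R)\to\Tw(R)$, natural in $R$, with the following values.
\begin{enumerate}
\item A surface $\Sigma$ is sent to the derived category of $\sS(\Sigma)$, with the complex represented by one $K$-labeled point on each component.
\item A bordism $M$ is sent to $\Phi_M$, with the chain map \eqref{eq:f} defined by any threading of $M$.
\end{enumerate}
\end{theorem}

We define threadings and the map \eqref{eq:f} below, and then prove the theorem.

\subsection{Threadings}

\begin{definition}
A \emph{thread} in an $n$-chain is an embedded arc which starts on $\Sigma_0$, passes through $M_1,\dots,M_j$ in order, and ends on $\Sigma_j$, for some $0\leq j\leq n$. It meets each of $\Sigma_0,\dots,\Sigma_j$ once, transversally. It carries a nowhere zero normal vector field and a section of $\rho$. For $j=0$ it is a framed point on $\Sigma_0$ with a section of $\rho$.

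A \emph{threading} is a finite set of disjoint threads which meets every component of every $\Sigma_i$.
\end{definition}

Define a topological category $\mathbf{D}_n$ as follows. An object is an $n$-chain with a list $(\Gamma_0,\dots,\Gamma_p)$ of pairwise disjoint threadings, where $p\geq0$. A morphism to $(M';\Gamma'_0,\dots,\Gamma'_q)$ consists of an increasing injection $\iota:[q]\to[p]$ and an isomorphism of chains which carries each $\Gamma_{\iota(a)}$ to $\Gamma'_a$.

When we forget some of the $\Sigma_i$, we keep the part of each thread between the first and last remaining surfaces which it meets. We discard it if it meets none. This operation is strictly functorial, and it preserves threadings and disjointness. The same is true when we discard components. So we have categories $\mathbf{D}^{\langle m\rangle}_n$ with the same functoriality in $n$ and $m$ as the spaces $\mathbf{B}^{\langle m\rangle}_n$.

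\begin{lemma}\label{lem:contractible}
The forgetful map on classifying spaces $|\mathbf{D}^{\langle m\rangle}_n|\to\mathbf{B}^{\langle m\rangle}_n$ is a weak equivalence.
\end{lemma}

\begin{proof}
Fix a chain $M$. Let $X_0$ be the space of its threadings, and let $X_p\subseteq X_0^{p+1}$ be the open subspace of pairwise disjoint lists. By the isotopy extension theorem, the orbits of $\opn{Aut}(M,\rho)$ on $X_p$ are open and the orbit maps are fibrations. So the groupoid of objects with a fixed $p$ has homotopy fiber $X_p$ over $M$. The category $\mathbf{D}_n$ is the Grothendieck construction of these groupoids over $p$. Hence the homotopy fiber of the forgetful map is the realization of the semisimplicial space $X_\bullet$.

This is a topological flag complex. By \cite[Theorem 6.2]{grw}, its realization is weakly contractible provided that $X_0$ is nonempty and that any finite set of vertices has a common neighbor. So we must find a threading which is disjoint from finitely many given ones.

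Choose a point on each component of each $\Sigma_i$. Since $M_i$ is non-compact, a point of $\Sigma_i$ can be joined to $\Sigma_{i-1}$ inside $M_i$. Continuing in this way, we join each chosen point to $\Sigma_0$. In general position these arcs are embedded, disjoint from each other, and disjoint from the given threads. Framings and sections of $\rho$ exist because the arcs are contractible.
\end{proof}

\subsection{Labeling threads by the resolution}

Let $\Gamma$ be a threading of an $n$-chain. Label each thread by the complex $tK$, where $t$ is its section of $\rho$.

Consider the points of $\Gamma\cap\Sigma_i$. The module $h_X$, for a marking $X$ on these points, is an additive functor of each label. Apply this functor to the complexes $tK$ and totalize, with Koszul signs, as in \cite{cn}. Different orderings of the points give canonically isomorphic results. We obtain a complex $x_i(\Gamma)$ in $\Mod\sS(\Sigma_i)$. It lies in nonnegative homological degrees, and each term is a finite sum of representable modules.

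Every thread which meets $\Sigma_{i-1}$ either continues through $M_i$ or stops. Assign a term of $tK$ to each of them. Use the continuing threads as ribbons in $M_i$, and cap off the others by coupons labeled with $t\varepsilon$. These coupons are zero in positive degrees. The resulting skeins are admissible, since each component of $M_i$ meets $\Sigma_{i-1}$. They define a map
\begin{equation}\label{eq:f}
f_i(\Gamma):x_{i-1}(\Gamma)\to\Phi_{M_i}x_i(\Gamma).
\end{equation}
It is a chain map, because differentials slide along ribbons and $\varepsilon d=0$.

By Proposition \ref{prop:invert}, the pairs $(\Phi_{M_i},f_i(\Gamma))$ form a string of $n$ composable morphisms in $\opn{Tw}(R)$. We denote it by $z(M,\Gamma)$.

\begin{lemma}\label{lem:delete}
\begin{enumerate}
\item Under the excision isomorphism, the composite of $f_i(\Gamma)$ and $f_{i+1}(\Gamma)$ is the map \eqref{eq:f} for the chain obtained by forgetting $\Sigma_i$.
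\item Let $\Gamma'\subseteq\Gamma$ be a smaller threading. Capping off the deleted threads gives homotopy equivalences $x_i(\Gamma)\to x_i(\Gamma')$. They commute with the maps \eqref{eq:f} and are compatible with further deletions.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the asserted equalities compares two skeins which differ by sliding coupons $t\varepsilon$ along threads. So these are equalities of chain maps.

For the homotopy equivalence we may delete one thread at a time. Suppose that it meets $\Sigma_i$ at $y$. There is a point of $\Gamma'$ in the same component. Move $y$ next to this point and merge the two. The map in question is then induced by
\[
id\ot t'\varepsilon:tK\ot t'K\to tK,
\]
for two trivializations $t$ and $t'$. This is a quasi-isomorphism between bounded above complexes of projectives, and hence a homotopy equivalence. Additive functors and totalization preserve homotopy equivalences.
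\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Send an object $(M;\Gamma_0,\dots,\Gamma_p)$ of $\mathbf{D}_n$ to $z(M,\Gamma_0\cup\dots\cup\Gamma_p)$. We claim that this defines a functor
\begin{equation}\label{eq:zn}
z_n:\mathbf{D}_n\to\opn{Fun}([n],\opn{Tw}(R)).
\end{equation}
The target is a $(2,1)$-category, so we need only define $z_n$ on morphisms and on homotopy classes of paths of morphisms.

A morphism acts by deletion, as in Lemma \ref{lem:delete}(2), followed by transport of skeins along the diffeomorphism. This respects composition. Now let $\phi_s$ be a path of morphisms. The track of a marking under $\phi_s|_{\Sigma_i}$ is an isomorphism in the skein category of the target surface. These tracks form a natural isomorphism between the transport functors of $\phi_0$ and $\phi_1$, which depends only on the homotopy class of the path. They are compatible with the bimodules $B_{M_i}$, since $\phi_s$ is an isotopy on all of $M_i$. The image of each retained thread is independent of $s$, so the tracks act as the identity on the complexes $x_i$ of the target. Thus they define a $2$-morphism. Tracks are compatible with concatenation and composition of isotopies, and the claim follows.

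By Lemma \ref{lem:delete}(1) and the associativity of gluing, the functors \eqref{eq:zn} are natural with respect to face maps. The categories $\sS(\Sigma_i)$, the bimodules, the complexes, and the maps \eqref{eq:f} all take disjoint unions to tensor products. So \eqref{eq:zn} is also natural in $\langle m\rangle$, for the Segal construction of the symmetric monoidal $(2,1)$-category $\opn{Tw}(R)$.

Compose with \eqref{eq:derive}. By Lemma \ref{lem:delete}(2), every morphism of $\mathbf{D}_n$ now becomes an equivalence. So the composite factors through the classifying space of $\mathbf{D}_n$ and lands in the space $\opn{Map}([n],\Tw(R))$. With Lemma \ref{lem:contractible} we obtain
\[
\mathbf{B}_n\overset{\sim}\longleftarrow|\mathbf{D}_n|\longrightarrow\opn{Map}([n],\Tw(R)),
\]
naturally in $n$ and in $\langle m\rangle$. On a cylinder we may use vertical threads, so cylinders are sent to identities. This gives the symmetric monoidal functor $Z_R$, and it has the stated values.

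Finally, a ring map $R\to R'$ takes threaded chains to threaded chains and extends scalars on all labels. By Proposition \ref{prop:invert}(3) it takes $z(M,\Gamma)$ to its base change. So the construction is natural in $R$.
\end{proof}

\begin{remark}
The character stack $\Loc_G(M)$ is the fppf stackification of the prestack which sends $R$ to the groupoid of $G(R)$-local systems on $M$. Twisted complexes satisfy fppf descent \cite{toen}. So the $Z_R$ give the twisted complexes $Z(\Sigma)$, and the maps over $\Loc_G(M)$, described in the introduction.
\end{remark}

\begin{remark}
The conventions of \cite{cn,negron} are obtained from ours, over $k$, by dualizing and reversing bordisms. We use the homological version because it commutes with derived base change.
\end{remark}

\section{State spaces}
\label{sect:states}

\subsection{A representing object}

Let $\Sigma$ be connected of genus $g$, with a base point at which $\rho$ is trivialized. After an \'etale cover of $\Spec R$ the algebra $\az(\Sigma)$ splits. A splitting is an invertible covariant module $V:\sS(\Sigma)\to\Mod R$, and it is unique up to tensoring with an invertible $R$-module.

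Restrict $V$ to projectives placed at the base point. Contravariant linear functors on projectives are represented by objects of $\hA_R$. Hence
\[
V(X)\cong\Hom(X^\ast,E_\rho)\cong\Hom(\one,E_\rho\ot X)
\]
for a finite flat object $E_\rho$. The module $V(P)$ is faithful.

\begin{proposition}\label{prop:states}
Under a splitting as above,
\[
Z_R(\Sigma,\rho)\cong\Hom(\one,E_\rho\ot K).
\]
For $R=k$ the linear dual of this complex is $\RHom_{\A}(E_\rho,\one)$. If $\rho$ extends over a handlebody with holonomies $h_1,\dots,h_g$, then we can take $E_\rho=C_{h_1}\ot\cdots\ot C_{h_g}$. In particular, $E_\rho=C^{\ot g}$ for trivial $\rho$.
\end{proposition}

\begin{proof}
The first claim is Theorem \ref{thm:main}(1). The second follows from the modified trace pairing, since $E_\rho\ot K$ is a projective resolution of $E_\rho$. A handlebody gives a splitting by Proposition \ref{prop:invert}, and Lemma \ref{lem:handlebody} computes it.
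\end{proof}

\begin{remark}
For a closed connected $3$-manifold $M$, the modules $\Sk(M,\rho)$ form a line bundle on $\Loc_G(M)$. Removing a ball gives a non-compact bordism $S^2\to\emptyset$. Since $H_0Z_k(S^2)\cong k$, the theory produces a section of this line bundle. It is the partition function of $M$.
\end{remark}

\subsection{Vanishing and a Verlinde formula}

Write $H=\Ext^\ast_{\A}(\one,\one)$. We say that $\A$ has \emph{finitely generated cohomology} if $H$ is a finitely generated algebra and every $\Ext^\ast_{\A}(X,Y)$ is a finite $H$-module. In this case $G(k)$ acts on the cone $\mathcal{X}=\Spec H^{\opn{ev}}$.

\begin{theorem}\label{thm:vanish}
Suppose that $\A$ has finitely generated cohomology. Let $\rho$ be a $G(k)$-local system on a connected surface $\Sigma$ of genus $g$.
\begin{enumerate}
\item For each $X$ in $\A$, the $H$-module $\Ext^\ast(E_\rho\ot X,\one)$ is annihilated by $\zeta-h\zeta$, for all $\zeta$ in $H$ and all $h$ in the holonomy group.
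\item If the holonomy fixes only the origin in $\mathcal{X}$, then $E_\rho$ is projective and $Z(\Sigma)$ is a twisted vector bundle in degree $0$ near $\rho$.
\item Let $b$ be a point of the identity component of $G$ which fixes only the origin in $\mathcal{X}$. If $g\geq2$ and $\rho$ extends over a handlebody with holonomies $b,1,\dots,1$, then
\[
\dim Z_k(\Sigma,\rho)=\opn{Tr}\big([C]^{g-1}\,\big|\,\Gr(\A)\big),
\]
the trace of multiplication on the Grothendieck ring.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We push a point around the surface, as in \cite{lmss}. Label the base point by $X\ot K$ and a nearby point $y$ by $K$. Apply $V$ and call the resulting complex $V(X\ot K;K)$. Capping off $y$ gives a quasi-isomorphism to $V(X\ot K)$, whose dual computes $\Ext^\ast(E_\rho\ot X,\one)$.

Represent $\zeta\in H^j$ by a chain map $K\to K[j]$. Applying it at $y$ induces the usual action of $\zeta$. The same holds if we use any other projective resolution of $\one$ at $y$.

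Now move $y$ around a loop with holonomy $h$ which avoids the base point. This gives an isomorphism
\[
V(X\ot K;K)\to V(X\ot K;hK).
\]
It commutes with capping off, since the cap can be pulled back along the loop. By naturality it intertwines $\zeta$ with the chain map $hK\to hK[j]$ which represents $h\zeta$. So $\zeta$ and $h\zeta$ act in the same way.

(2) By hypothesis the quotient of $H$ by the elements $\zeta-h\zeta$ is finite-dimensional. So (1) shows that $\Ext^\ast(E_\rho,X^\ast)$ is finite-dimensional for every $X$. Thus $E_\rho$ has finite projective dimension, and it is therefore projective.

Consider a family $E$ over a finite type algebra $R$ whose fiber at some $k$-point is $E_\rho$. By projectivity the identity of $E_\rho$ lifts to a map $R\ot E_\rho\to E$. Both objects are finite flat, so this map is an isomorphism near the given point. There $E\ot K\to E$ is a homotopy equivalence, and $Z_R(\Sigma)$ is the projective module $\Hom(\one,E)$.

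(3) By (2) in genus $1$, the object $C_b$ is projective. The objects $C_h$ form a finite flat family over $G$, so $[C_b]=[C]$ in $\Gr(\A)$.

The object $\int^XX^\ast\boxtimes X$ has class $\sum_L[L^\ast]\boxtimes[P_L]$, where $L$ runs over the simples and $P_L$ is the projective cover. Hence $[C]=[Q]$ for the projective object $Q=\oplus_LL^\ast\ot P_L$. When one of $Y$ and $Y'$ is projective, $\dim\Hom(\one,Y\ot Y')$ depends only on the class of the other. Put $Y=Q^{\ot(g-1)}$, which is projective. Then
\[
\dim\Hom(\one,C_b\ot C^{\ot(g-1)})=\dim\Hom(\one,C_b\ot Y)=\dim\Hom(\one,Q\ot Y).
\]
Since $P_L^\ast=P_{L^\ast}$, the last number is $\sum_L[L^\ast\ot Y:L^\ast]$. This is the trace of $[Y]=[C]^{g-1}$.
\end{proof}

\section{Coherence for quantum groups}
\label{sect:coherent}

In this section $\A$ and $G$ are as in Section \ref{sect:uq}. We show that the higher homology of the state spaces disappears in the universal family.

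\subsection{Main conclusion}

\begin{theorem}\label{thm:coherent}
Let $\Sigma$ be connected of genus $g\geq2$.
\begin{enumerate}
\item The complex $Z(\Sigma)$ on $\Loc_G(\Sigma)$ is a twisted coherent sheaf in degree $0$, and this sheaf is maximal Cohen--Macaulay.
\item It is locally free of rank $\ell^{(g-1)\dim\g}$ at each $\rho$ for which $H^0(\Sigma,\opn{ad}\rho)$ contains no nonzero nilpotent element.
\item At the trivial local system, $\opn{Tor}_j(Z(\Sigma),\mathbb{C})^\vee\cong\Ext^j_{\A}(C^{\ot g},\one)$ for all $j$.
\end{enumerate}
\end{theorem}

Let $\mu:G^{2g}\to G$ be the product of commutators, so that $\Loc_G(\Sigma)=[\mu^{-1}(1)/G]$. For $g\geq2$ and simply connected $G$, the scheme $\mu^{-1}(1)$ is irreducible of dimension $(2g-1)\dim G$ \cite{li}. Hence it is a local complete intersection, and $\mu$ is flat along it. We use this flatness to turn on an infinitesimal holonomy around a puncture.

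\subsection{An obstruction class}

Take $0\neq\xi\in\g$ and let $h=1+\epsilon\xi\in G(k[\epsilon])$, where $\epsilon^2=0$. Let $\mathcal{Z}_h$ be the category of objects $Y$ in $\hA_{k[\epsilon]}$ equipped with isomorphisms
\[
X\ot Y\overset{\sim}\to Y\ot hX
\]
which are natural and multiplicative in $X$. The objects annihilated by $\epsilon$ form the ind-completion $\widehat{\mathcal{Z}}$ of the Drinfeld center. A \emph{lift} of $Y$ in $\widehat{\mathcal{Z}}$ is a $k[\epsilon]$-flat object of $\mathcal{Z}_h$ which reduces to $Y$.

Since $H^1=0$, the equivalence $\mathcal{Z}(\A)\simeq\A\boxtimes\A^{\opn{rev}}$ gives
\[
\Ext^2_{\mathcal{Z}(\A)}(\one,\one)=(H^2\ot1)\oplus(1\ot H^2).
\]

\begin{lemma}\label{lem:obstruction}
There is a nonzero class $\kappa(\xi)\in H^2$ such that $\kappa(\xi)\ot1-1\ot\kappa(\xi)$ acts as zero on every object of $\widehat{\mathcal{Z}}$ which has a lift. As $\xi$ varies, these classes span $H^2$.
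\end{lemma}

\begin{proof}
The category $\mathcal{Z}_h$ consists of the modules over the twisted central monad $Y\mapsto\int^XX\ot Y\ot hX^\ast$. As a functor this monad is isomorphic to $-\ot C_h$. Since $C_h$ is finite flat, $\mathcal{Z}_h$ has enough projectives, and they are flat over $k[\epsilon]$.

For $Y$ in $\widehat{\mathcal{Z}}$, choose a surjection $F\to Y$ from a $k[\epsilon]$-flat object of $\mathcal{Z}_h$, with kernel $N$. Multiplication by $\epsilon$ identifies $Y$ with $\epsilon F/\epsilon N$. So we have an exact sequence
\begin{equation}\label{eq:obs}
0\to Y\to N/\epsilon N\to F/\epsilon F\to Y\to0.
\end{equation}
Its class $o(Y)\in\Ext^2_{\widehat{\mathcal{Z}}}(Y,Y)$ is independent of $F$, since a projective choice maps to any other.

If $F$ is a lift of $Y$, then the middle map in \eqref{eq:obs} is zero, and so $o(Y)=0$. Conversely, suppose that $o(Y)=0$ and take $F$ projective. Then $Y\to N/\epsilon N$ has a retraction. The pushout of $N\to F$ along the resulting map $N\to Y$ is a self-extension of $Y$ on which $\epsilon$ induces the identity of $Y$. It is therefore a lift.

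The functor $Y\ot_k-$ on $\mathcal{Z}_h$ is exact, preserves flat objects, and commutes with reduction modulo $\epsilon$. Hence $o(Y)=Y\ot o(\one)$. Write $o(\one)=\kappa\ot1+1\ot\kappa'$. If we forget half-braidings, this class becomes $\kappa+\kappa'$, and it is the obstruction to lifting $\one$ to a flat object of $\hA_{k[\epsilon]}$. That obstruction vanishes, so $\kappa'=-\kappa$. We take $\kappa(\xi)=\kappa$.

Suppose that $\kappa=0$. Then $\one$ has a lift. Its underlying object is $k[\epsilon]\ot\one$, because $H^1=0$. So its twisted half-braiding is an isomorphism of functors $id\cong h$. It follows that $\xi$ acts trivially on $H^2=\g^\ast$, which is false.

Finally, transport of structure gives $\kappa(\opn{Ad}_a\xi)=a\kappa(\xi)$ for $a$ in $G(k)$. So the classes $\kappa(\xi)$ span a nonzero subrepresentation of the irreducible representation $\g^\ast$.
\end{proof}

\subsection{Half-braidings from separating curves}

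Let $\Sigma'$ be a closed connected surface with a local system and a splitting $V'$, represented by an object $D$. Let $c$ be a simple closed curve through the base point, with holonomy $h$. Place a projective $X$ and a dualizable $Y$ side by side on $c$. Moving $Y$ along $c$, until it reaches the other side of $X$, gives an isomorphism $V'(X\ot Y)\cong V'(hY\ot X)$. By pivotality this reads
\[
\Hom(X^\ast,Y\ot D)\cong\Hom(X^\ast,D\ot hY).
\]
It is natural in $X$, so it comes from an isomorphism
\begin{equation}\label{eq:half}
Y\ot D\overset{\sim}\to D\ot hY.
\end{equation}
The isomorphisms \eqref{eq:half} are natural in $Y$. They are multiplicative, because moving $Y\ot Y'$ is the same as moving $Y'$ and then $Y$.

\begin{lemma}\label{lem:sum}
Suppose that $c$ is separating and $h=1$, so that $\Sigma'=\Sigma_1\#\Sigma_2$ as surfaces with local systems. Suppose that the $\Sigma_i$ have splittings represented by $E_i$. Then, Zariski locally on the base, $D$ with the half-braiding \eqref{eq:half} is the image of $E_1\boxtimes_RE_2$ in the center, for a suitable numbering of the two sides.
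\end{lemma}

\begin{proof}
Let $W:\Sigma_1\amalg\Sigma_2\to\Sigma'$ be the $1$-handle attachment with belt circle $c$. Tensoring the splittings of the $\Sigma_i$ with $B_W$ gives a splitting for $\Sigma'$, by Proposition \ref{prop:invert}. It is locally isomorphic to $V'$.

Cut $W$ along two cocore disks, one on each side of $c$. For a projective $X$ on $c$, excision gives
\[
V'(X)\cong\int^{Y_1,Y_2}\Hom(Y_1^\ast,E_1)\ot\Hom(Y_2^\ast,E_2)\ot\Hom(\one,Y_1^\ast\ot Y_2^\ast\ot X)\cong\Hom(\one,E_1\ot E_2\ot X).
\]
The last factor in the coend is the skein module of a ball, with the $Y_i$ at the poles and with $c$ as the equator. A point which travels along the equator passes above one polar ribbon and below the other. So \eqref{eq:half} is the braiding on one factor of $E_1\ot E_2$ and the inverse braiding on the other.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coherent}}

\begin{proof}
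(1) The claim is \'etale local on $\mu^{-1}(1)$. Let $\Spec R$ be an affine \'etale chart on which $\az(\Sigma)$ and $\az(\bar\Sigma)$ split, with representing objects $E$ and $\bar E$. We show that $E$ is projective as an object of $\hA$, that is, after forgetting its $R$-module structure.

Fix $\xi\neq0$ and $h=1+\epsilon\xi$. The fiber $\mu^{-1}(h)$ is flat over $k[\epsilon]$, and it is a nilpotent thickening of $\mu^{-1}(1)$. So our chart extends to an \'etale chart $\Spec S$ of $\mu^{-1}(h)$. The ring $S$ is flat over $k[\epsilon]$, and $S/\epsilon S=R$.

Let $\Sigma^\circ$ be $\Sigma$ with an open disk removed. It carries a tautological $G(S)$-local system with boundary holonomy $h$. The handlebody $\Sigma^\circ\times[0,1]$ gives a splitting for its boundary $\Sigma'$, represented by a finite flat object $D$ of $\hA_S$. The curve $c=\partial\Sigma^\circ\times\{1/2\}$ equips $D$ with the twisted half-braiding \eqref{eq:half}. So $D$ is a $k[\epsilon]$-flat object of $\mathcal{Z}_h$.

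Modulo $\epsilon$ we have $\Sigma'=\Sigma\#\bar\Sigma$. After shrinking the chart, Lemma \ref{lem:sum} shows that $D$ is a lift of $E\boxtimes_R\bar E$, up to the order of the factors. The order does not affect what follows. By Lemma \ref{lem:obstruction}, the class $\kappa(\xi)\ot1-1\ot\kappa(\xi)$ annihilates
\[
\Ext^\ast(X\boxtimes P,E\boxtimes_R\bar E)\cong\Ext^\ast_{\hA}(X,E)\ot_R\Hom(P,\bar E)
\]
for every $X$ in $\A$. The class $1\ot\kappa(\xi)$ acts as zero here, because $P$ is projective. The $R$-module $\Hom(P,\bar E)$ is faithfully flat. So $\kappa(\xi)$ annihilates $\Ext^\ast_{\hA}(X,E)$.

Finitely many of the $\kappa(\xi)$ span $H^2$, and $H^2$ generates $H$ by \eqref{eq:gk}. Hence, on a small enough chart, $H^{>0}$ annihilates $\Ext^\ast_{\hA}(X,E)$.

On the other hand, $\Ext^\ast_{\hA}(X,E)$ is a finitely generated module over the Noetherian ring $H\ot R$. Indeed, $E$ has a finite filtration whose subquotients have the form $L\ot_kU$, with $L$ simple and $U$ a finite $R$-module. We conclude that $\Ext^j_{\hA}(X,E)=0$ for large $j$. Taking $X$ to be the sum of the simples, we see that $E$ has finite injective dimension in $\hA$. The algebra $\End(P)$ is finite-dimensional and self-injective, so $E$ is injective and projective in $\hA$.

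It follows that $E\ot K\to E$ is a homotopy equivalence in $\hA$. By Proposition \ref{prop:states}, $Z_R(\Sigma)$ is quasi-isomorphic to the finite $R$-module $\Hom(\one,E)$.

Similarly, let $\one\to K^\ast$ be the dual injective resolution. Then $E\to E\ot K^\ast$ is a homotopy equivalence in $\hA$, so
\[
0\to\Hom(\one,E)\to\Hom(\one,E\ot K_0^\ast)\to\Hom(\one,E\ot K_1^\ast)\to\cdots
\]
is exact. All terms after $\Hom(\one,E)$ are finitely generated projective $R$-modules. Thus $\Hom(\one,E)$ is an $n$-th syzygy for every $n$. Since $R$ is Cohen--Macaulay, this module is maximal Cohen--Macaulay.

(2) By \eqref{eq:gk}, the fixed points of the holonomy on $\mathcal{X}=\mathcal{N}$ are the nilpotent elements of $H^0(\Sigma,\opn{ad}\rho)$. The local systems with no nonzero fixed point form an open subset of $\mu^{-1}(1)$, because $\mathbb{P}(\mathcal{N})$ is proper. On this subset $Z(\Sigma)$ is locally free, by Theorem \ref{thm:vanish}(2). The subset is irreducible, so the rank is constant. We compute it by Theorem \ref{thm:vanish}(3), with $b$ regular semisimple.

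Let $T\subseteq G$ be a maximal torus, of rank $r$, with Weyl group $W$. Every simple $u_q(\g)$-module is restricted from Lusztig's quantum group, and Frobenius pullbacks restrict to trivial modules. Hence $\mathbb{C}\ot\Gr(\A)$ is a quotient of $\mathbb{C}[T]^W$ which is supported at points with $t^\ell=1$. So every character of $\Gr(\A)$ is the trace of such an element $t$, acting through the grading by weights modulo $\ell$.

The object $C$ is the coadjoint representation. By the PBW theorem, the trace of $t$ on $C$ is
\[
\ell^{r}\prod_{\alpha}\big(1+\alpha(t)+\dots+\alpha(t)^{\ell-1}\big),
\]
where $\alpha$ runs over all roots. This vanishes unless $t$ is central. Since $\ell$ is prime to the order of the center, it vanishes unless $t=1$.

The point $t=1$ gives the dimension character. By the Frobenius--Perron theorem it occurs exactly once in the regular representation of $\Gr(\A)$. Therefore $\opn{Tr}([C]^{g-1})=(\dim C)^{g-1}=\ell^{(g-1)\dim\g}$.

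(3) This follows from (1), naturality in $R$, and Proposition \ref{prop:states}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:excision}}
\label{sect:appendix}

We follow the argument of \cite{walker,bh}.

\begin{proof}[Proof of Lemma \ref{lem:excision}]
Gluing respects skein relations and the relations of the coend, so the map is well defined. We construct its inverse. Call an admissible graph $T$ in $M$ \emph{good} if its coupons avoid $F$, its edges are transverse to $F$, and a projective edge crosses each component of $F$. Cutting a good graph gives a class $[T]$ in the coend.

Consider a generic isotopy between good graphs during which each component of $F$ keeps a transverse crossing with a projective edge. Away from finitely many times, the isotopy only moves the marking on $F$. At each remaining time a cup, cap, or coupon passes through $F$. In all cases the change is described by a morphism in $\sS(F)$ which is transferred from one side of the cut to the other. Its source and target are admissible because of the persistent crossings. So $[T]$ is constant along such an isotopy.

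Now let $T$ be any admissible graph in general position. For each component of $F$, choose an arc to it from a projective edge, and push a finger of that edge along the arc and across $F$. The result is good, and we define $[T]$ to be its class. Two choices of fingers can be made disjoint. By the previous paragraph, each choice gives the same class as the two together. So $[T]$ is well defined, and it agrees with the earlier definition when $T$ is good.

Fingers can be carried along any isotopy for a short time. Hence $[T]$ is invariant under all isotopies.

Finally, consider an admissible skein relation. An ambient isotopy moves its ball off of $F$. By admissibility we can choose the fingers outside of the ball, and use the same fingers for all terms. The relation then becomes an admissible skein relation in $M'$. Thus $T\mapsto[T]$ descends to $\Sk(M;X)$, and it is inverse to gluing.
\end{proof}

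\end{document}
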